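# SHARP TRADE-OFFS BETWEEN SAMPLES AND MATRIX–VECTOR PRODUCTS FOR SPARSE PRINCIPAL COMPONENTS

Claude

*Autonomous unpublished manuscript*

A $k$-sparse principal component in $\mathbb R^p$ can be recovered from order $k\log p$ samples. For $k$ polynomially smaller than $\sqrt p$, all known efficient methods need order $k^2\log p$. We prove this gap, without complexity assumptions and with the exact constant, for methods that access the data through adaptive matrix–vector products. A method may perform unlimited computation between products, and it is also given the marginal variances of a second sample. For $k=p^\alpha$ and $p^\gamma$ products, with $\gamma<\alpha<1/2$, we find the critical value of $n/(k^2\log p)$. Below it, no method achieves nonvanishing correlation with the spike; above it, a polynomial-time method recovers the signed support. For $\alpha>1/2$, or for any $k=o(p)$ without the marginal variances, the threshold is exactly that of ordinary PCA. The lower bounds allow $k/\log^6k$ products, which is nearly the best possible: with order $k\log p$ products the gap disappears. The proofs show that the posterior distribution of the support remains spread, and then apply the Park–Pham theorem on selector processes.

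## 1. Introduction

Sparse principal component analysis is a standard example of a problem in which statistical and computational efficiency appear to conflict. Amini and Wainwright [1] identified the two relevant scales in the spiked covariance model. Diagonal thresholding [15] recovers the support of a $k$-sparse leading eigenvector once $n$ is of order $k^2\log p$, whereas information theory requires only order $k\log p$. They also showed that a semidefinite relaxation attains the smaller scale whenever it has a rank-one solution. It was later found that this relaxation does not close the gap [16]. Covariance thresholding [9] improves the logarithmic factor, but only for $k$ close to $\sqrt p$.

The gap is now believed to be intrinsic. One line of evidence is conditional, and uses reductions from planted clique [6, 7]. Another is unconditional but concerns particular algebraic families, such as low-degree polynomials [10] and sums of squares [21].

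Many methods used at scale have a different common feature: they touch the data only by multiplying it with vectors. Examples are the power and Lanczos methods, truncated power iteration [25], iterative thresholding [18], approximate message passing and gradient methods. They differ in what they compute between products, and they are often initialized from the marginal variances. We ask how many samples a method of this kind needs, given a budget of products and no other restriction.

Earlier work leaves this question open. Simchowitz, El Alaoui and Recht [24] proved a logarithmic lower bound on the number of products for dense PCA. Celentano, Montanari and Wu [8] bounded the accuracy of first-order methods with a fixed number of iterations and a fixed prior. Barbier, Macris and Rush [4] analyzed message passing itself at sublinear sparsity. Rashtchian et al. [23] treated general matrix–vector algorithms for a sub-Gaussian version of sparse PCA. At constant signal strength their bound is of order $k^4/n^3$, and so is vacuous for $n\ge k^{4/3}$. Garg et al. [13] proved memory lower bounds for streaming detection, which are incomparable with ours and vacuous for $n\ge p/k$.

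We determine the trade-off in the Gaussian model, and find that it is discontinuous. With fewer than $k/\log^6 k$ products, the required sample size is of order $k^2\log p$ or $p$, according as $k$ is polynomially below or above $\sqrt p$. We compute the leading constant for polynomial budgets. With order $k\log p$ products, it drops to order $k\log p$. These are lower bounds in an oracle model. They do not exclude polynomial-time algorithms that read the entire covariance matrix.

Section 2 states the results. Section 3 proves the upper bounds, Section 4 proves a general lower bound, and Section 5 applies it. Section 6 discusses limitations. Three technical steps are deferred to appendices.

### 1.1. Notation

We write $\|\cdot\|$ for the Euclidean or operator norm, and $x_+=\max(x,0)$. Logarithms are natural. The Kullback–Leibler divergence is $\mathrm{KL}$, and mutual information is $I(\cdot\,;\cdot)$. An event holds *with high probability* (w.h.p.) if its probability tends to one. The signal strength $\beta>0$ is fixed, and constants may depend on it.

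## 2. Main results and consequences

The rows of $X\in\mathbb R^{n\times p}$ are i.i.d. $N(0,I+\beta z^*z^{*T})$, where $z^*$ has exactly $k$ nonzero entries, each equal to $\pm1/\sqrt k$. Equivalently,
$$X=a\,g\sigma^T+Z,\qquad \sigma=\sqrt k\,z^*,\qquad a=\sqrt{\beta/k},\tag{1}$$
where $g\in\mathbb R^n$ and $Z$ have independent standard Gaussian entries.

A *$q$-product method* makes at most $q$ queries and outputs a unit vector $\hat z$. Each query returns $Xu$ or $X^Tw$, for a vector chosen as an arbitrary measurable, possibly randomized, function of the past. Multiplying by $\widehat\Sigma=X^TX/n$ takes two queries, and reading one sample takes one. A method *with marginal variances* also receives, free of charge, the diagonal $D_1,\dots,D_p$ of the sample covariance of $n$ further independent samples.

A method *succeeds* if, for every $z^*$, it outputs $\pm z^*$ w.h.p. It *fails* if $\langle\hat z,z^*\rangle\to0$ in probability when $z^*$ is drawn uniformly.

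### 2.1. The quadratic threshold

We use the rescaled sample size $\theta_{\rm dia}=n/[k^2\log(p-k)]$ of [1]. Define
$$r_0(\alpha)=\begin{cases}(1-\sqrt\alpha)^2,&0<\alpha\le1/4,\\ 1/2-\alpha,&1/4<\alpha<1/2,\end{cases}$$
and
$$\theta^*(\alpha,\gamma)=\frac4{\beta^2}\min\Big\{\big(\sqrt{1-\gamma}-\sqrt\alpha\big)^2,\ r_0(\alpha)\Big\}.\tag{2}$$

**Theorem 1 (Sharp threshold).** *Let $0<\gamma<\alpha<1/2$, $k=\lfloor p^\alpha\rfloor$ and $q=\lceil p^\gamma\rceil$. Suppose that $\theta_{\rm dia}\to\theta\in(0,\infty)$.*

(a) *If $\theta<\theta^*(\alpha,\gamma)$, every $q$-product method with marginal variances fails.*

(b) *If $\theta>\theta^*(\alpha,\gamma)$, some polynomial-time $q$-product method with marginal variances succeeds.*

**Remarks.** The threshold stays bounded away from zero as $\gamma\uparrow\alpha$. Thus, in this range, polynomially many iterations improve on the sample size of diagonal thresholding by only a constant factor.

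The function $r_0$ is the Ingster–Donoho–Jin boundary for detecting sparse mixtures [11, 14]; see [22] for its use with sample variances. As $\gamma\downarrow0$, the threshold for exact recovery approaches this detection boundary.

### 2.2. The spectral threshold

**Theorem 2 (Optimality of PCA).** *Let $k\to\infty$ and $k=o(p)$.*

(a) *If $\limsup\beta^2n/p<1$ and $q\le k/\log^6k$, every $q$-product method fails. This remains true with marginal variances if $k=\lfloor p^\alpha\rfloor$, $1/2<\alpha<1$, and $n/p$ has a positive limit.*

(b) *If $\liminf\beta^2n/p>1$ and $k\log p=o(p)$, some polynomial-time method succeeds with $O(\log p)$ products.*

The bound on $q$ is tight up to logarithmic factors, by the following standard observation.

**Proposition 3.** *There is a constant $C$ such that, if $n,q\ge Ck\log p$, some $q$-product method succeeds.*

### 2.3. A general lower bound

Both lower bounds follow from a result on nonuniform priors. A *block prior* consists of $k$ disjoint blocks of coordinates and weights $\pi_j\ge0$ that sum to one on each block and vanish elsewhere. Independently in each block, $\sigma$ has one nonzero entry, with position drawn from $\pi$ and a uniform sign. The method knows the prior. Set
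$$\mu^2=\frac{\beta^2n}{k^2},\qquad \kappa=\sum_j\pi_j^2,\qquad \rho=\max_j\pi_j,$$
and let $\Pi_d$ be the sum of the $d$ largest weights.

**Theorem 4.** *Consider any sequence of block priors with $k\to\infty$, $n\ge k$ and $q\le k/\log^6k$. Every $q$-product method has $\langle\hat z,z^*\rangle\to0$ in probability under either of the following conditions:*

(a) $\kappa+\Pi_{q+1}=o(k)$ *and* $\mu^2(\kappa+\Pi_{q+1})\le\log^{-6}k$;

(b) $\limsup\mu^2k\rho<1$.

**Remarks.** The two terms in (a) correspond to two strategies. The quantity $\mu^2\kappa$ is the gain of a weighted power iteration, and $\Pi_q$ is the expected number of support coordinates among the $q$ most likely ones. These strategies produce the two terms of (2).

## 3. Proofs of the upper bounds

Products with any subset of the rows are available, so we may split the sample. Let $\widehat\Sigma'$ be the sample covariance of $n'\ge\log p$ rows.

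**Lemma 5.** *There is a constant $C_1$ with the following property. Let $u$ be a unit vector independent of $\widehat\Sigma'$ such that $n'\langle u,z^*\rangle^2\ge C_1k\log p$. Then w.h.p. the $k$ entries of $(\widehat\Sigma'-I)u$ of largest magnitude have the positions and signs of $\pm z^*$.*

**Proof.** Each entry of $\widehat\Sigma'u$ averages $n'$ products of two Gaussians of variance at most $1+\beta$. By Bernstein's inequality and a union bound, w.h.p. every entry of $(\widehat\Sigma'-I)u$ is within $C\sqrt{\log p/n'}$ of the corresponding entry of $\beta\langle u,z^*\rangle z^*$. ∎

Let $\mathcal U_\ell$ be the set of unit vectors with $\ell$ nonzero entries $\pm1/\sqrt\ell$. If $n'\ge C\ell\log p$, then $\chi^2$ tail bounds give, w.h.p.,
$$\max_{u\in\mathcal U_\ell}\big|u^T\widehat\Sigma'u-1-\beta\langle u,z^*\rangle^2\big|\le C\sqrt{\ell\log p/n'}.\tag{3}$$

**Proof of Proposition 3.** Read $C'k\log p$ rows and maximize $u^T\widehat\Sigma'u$ over $\mathcal U_k$. For $C'$ large, (3) gives $\langle u,z^*\rangle^2\ge1/2$. Apply Lemma 5 to fresh rows. ∎

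**Proof of Theorem 2(b).** Take $\lceil(1+\delta)p/\beta^2\rceil$ rows, with $\delta>0$ so small that order $p$ rows remain. Above the spectral threshold, the top sample eigenvalue is separated from the others by a constant, and its eigenvector has correlation with $z^*$ bounded away from zero [3, 5, 20]. The power method from a random start approximates this eigenvector in $O(\log p)$ steps. Apply Lemma 5 to the remaining rows. ∎

For Theorem 1 we need the law of the marginal variances. Let $g'$ be the latent vector of the second sample. Given $g'$ and $\sigma$, the variables $nD_j$ are independent and noncentral $\chi^2_n$, with noncentrality $a^2\|g'\|^2$ on the support and zero elsewhere. We may therefore introduce counts $N_1,\dots,N_k$ that are conditionally independent Poisson variables of mean $a^2\|g'\|^2/2$. These counts are independent of $\sigma$. Given them and $\sigma$, the $D_j$ are independent, with
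$$nD_j\sim\chi^2_{n+2N_b}\ \text{ at the $b$th support coordinate},\qquad nD_j\sim\chi^2_n\ \text{ off the support}.\tag{4}$$
In both regimes where we use (4), w.h.p. $N_b=(1+o(1))\beta n/(2k)$ for all $b$.

**Proof of Theorem 1(b).** Put $r=\beta^2\theta/4$. For $t\in(0,1)$, let
$$T=\{j:\ \sqrt{n/2}\,(D_j-1)>\sqrt{2t\log p}\}.$$
By (4) and Cramér's moderate deviation estimate, a coordinate belongs to $T$ with probability $p^{-t+o(1)}$ off the support, and $p^{-(\sqrt t-\sqrt r)_+^2+o(1)}$ on it. Thus w.h.p. $T$ has at most $p^{1-t+o(1)}$ coordinates off the support. It has
$$k'=p^{\alpha-(\sqrt t-\sqrt r)_+^2+o(1)}$$
coordinates on the support, provided this exponent is positive.

We use half of $X$ to find a unit vector $u$ for which $k\langle u,z^*\rangle^2$ exceeds any prescribed constant. Lemma 5, applied to the other half, then finishes the proof.

*Case 1: $r>(\sqrt{1-\gamma}-\sqrt\alpha)^2$.* Take $t$ slightly larger than $1-\gamma$, so that $k'\to\infty$ and only $o(q)$ elements of $T$ are off the support. If $|T|>q/4$, keep any $\lfloor q/4\rfloor$ of its elements. Query the corresponding columns of $\widehat\Sigma'$. For a large constant $\ell$, maximize $u^T\widehat\Sigma'u$ over the vectors of $\mathcal U_\ell$ supported in $T$. This takes polynomial time, and (3) gives $k\langle u,z^*\rangle^2\ge\ell-O(\sqrt\ell)$.

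*Case 2: $\alpha>1/4$ and $r>1/2-\alpha$.* Take $t=4r_1$, where $1/2-\alpha<r_1<\min(r,1/4)$. Then $k'\ge p^{\alpha-r_1-o(1)}$, so $k'^2/|T|\to\infty$. In particular $|T|=o(n)$, and
$$\|\widehat\Sigma'_{TT}-I-\beta z^*_Tz_T^{*T}\|=O\big(\sqrt{|T|/n}\big)=o(k'/k).$$
Hence $O(\log p)$ power iterations with $\widehat\Sigma'_{TT}-I$ give $k\langle u,z^*\rangle^2\ge k'/2$.

When $\alpha\le1/4$, the first term in (2) is the smaller one. The two cases therefore cover all $\theta>\theta^*$. ∎

## 4. Proof of Theorem 4

### 4.1. High-level proof outline

Let $P$ be the projection onto the span of the right queries and the output. We show that $\|P\sigma\|$ remains small. A bound on total information does not suffice, since that information could be concentrated on a few coordinates. The proof has three steps.

(A) While $\|P\sigma\|$ is small, no set of coordinates becomes much more likely to belong to the support than it was under the prior. In the language of [12], the posterior is *spread*.

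(B) By the Park–Pham theorem, a large value of $\|P\sigma\|$ has a witness in a family of small prior weight. Together with step A, this proves part (a).

(C) For the exact constant in part (b), we apply step B only to the large entries of a query, and control the small entries by entropy.

### 4.2. A stopped experiment

We may fix the method's internal randomness. Give it $d=q+1$ rounds, each consisting of a right query $u_t$ followed by a left query $w_t$. Use the last right query to place $\hat z$ in the span of the $u_t$. By Gram–Schmidt, we may assume that each of the two sequences is orthonormal.

Let $P_t$ and $Q_t$ project onto the spans of the first $t$ right and left queries. Put $P=P_d$, $x_t=\langle u_t,\sigma\rangle$ and $y_t=\langle w_t,g\rangle$.

The new information in round $t$ is $(I-Q_{t-1})Xu_t$ and $(I-P_t)X^Tw_t$. Given $g$, $\sigma$ and the past, the unexplored block of $Z$ remains standard Gaussian, as in [24]. After filling in the removed components with independent noise, the observations are
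$$\xi_t=a\,x_t(I-Q_{t-1})g+e_t,\qquad \zeta_t=a\,y_t(I-P_t)\sigma+e_t',\tag{5}$$
where $e_t$ and $e'_t$ are independent standard Gaussian vectors.

Put $s=\log^{-5}k$ and $\eta=s/a^2$. Fix $\varepsilon$ such that
$$0<\varepsilon\le k,\qquad \mu^2\varepsilon\le s/32,\qquad s\kappa\le32\varepsilon.\tag{6}$$
Since $d=o(sk)$ and $\mu^2=a^4n$, for large $k$ we have
$$\eta\ge16(d+a^2n\varepsilon),\qquad a^4\varepsilon^2\le\mu^2\varepsilon\le s.\tag{7}$$

In the *stopped experiment*, both means in (5) are multiplied by $J_t=\mathbf 1\{\|P_t\sigma\|^2\le\varepsilon\}$. The two experiments agree up to the choice of the first query with $J_t=0$. So the event $\|P\sigma\|^2>\varepsilon$ has the same probability in both. Since $\langle\hat z,z^*\rangle^2\le\|P\sigma\|^2/k$, it suffices to show, for some $\varepsilon=o(k)$, that
$$\mathbb P\big(\|P\sigma\|^2>\varepsilon\big)\to0.\tag{8}$$

From now on we work in the stopped experiment. Let $\mathcal T$ be its transcript, and let $\mathbb P_0$ be the law under which all observations are pure noise. Set
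$$A=\sum_tJ_tx_t^2\le\min(\|P\sigma\|^2,\varepsilon),\qquad B=\sum_tJ_ty_t^2.$$
The following two lemmas are proved in Appendices A and B.

**Lemma 6.** $\mathbb P(B>\eta)\le e^{-\eta/16}$.

**Lemma 7.** $I(\sigma;\mathcal T)\le\tfrac12\beta d+\tfrac12\mu^2k\,\mathbb EA+\mu^2\varepsilon^2$.

### 4.3. Step A: the posterior is spread

Split each signed position $(j,\pm)$ into one or more *atoms* of equal probability. The prior then selects one atom per block, independently. Let $S$ be the set of selected atoms, and write $\pi(G)=\mathbb P(G\subseteq S)$. Below, $G$ ranges over nonempty sets of atoms. Put $\omega=40/\log k$.

**Lemma 8.** *Let $f_{\mathcal T}(G)\in[0,1]$ depend measurably on the transcript. Suppose that, for every transcript,*
$$\sum_Gf_{\mathcal T}(G)\,\pi(G)\,e^{\omega(|G|+\varepsilon)}\le b.$$
*Then, for large $k$,*
$$\mathbb P\Big(\sum_{G\subseteq S}f_{\mathcal T}(G)\ge1\Big)\le4b+3/k.$$

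**Proof.** Let $L_{g,\sigma}$ be the likelihood ratio of the transcript with respect to $\mathbb P_0$. For $\pi(G)>0$, let $L_G$ be the average of $L_{g,\sigma}\mathbf 1\{B\le\eta\}$ over the prior conditioned on $G\subseteq S$. We first bound the moment of $L_G$ of order $h=\lceil\log^2k\rceil$.

Consider two parameter values $(g,\sigma)$ and $(g',\sigma')$, evaluated along the same transcript. The inner products of their mean vectors sum to
$$a^2\Big[\langle g,g'\rangle\sum x_tx_t'+\langle\sigma,\sigma'\rangle\sum y_ty_t'-\Big(\sum x_tx_t'\Big)\Big(\sum y_ty_t'\Big)\Big],$$
where the sums run over the initial rounds with $J_tJ_t'=1$. If $B,B'\le\eta$, Cauchy–Schwarz bounds this by
$$\varphi=a^2\varepsilon|\langle g,g'\rangle|+s|\langle\sigma,\sigma'\rangle|+s\varepsilon.$$

A product of $h$ likelihood ratios equals the likelihood ratio of the summed means, times the exponential of the sum of all pairwise inner products. The first factor has $\mathbb P_0$-expectation one. Therefore
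$$\mathbb E_0L_G^h\le\mathbb E\exp\Big(\sum_{i<j}\varphi_{ij}\Big)\le\big(\mathbb Ee^{h\varphi}\big)^{(h-1)/2},$$
where the $h$ parameter values are drawn independently from the conditioned prior. For the second inequality, partition the pairs into $h$ matchings and apply Hölder's inequality.

By (7), $h^2a^4\varepsilon^2\le1/2$. Hence
$$\mathbb Ee^{ha^2\varepsilon|\langle g,g'\rangle|}\le2(1-h^2a^4\varepsilon^2)^{-n/2}\le2e^{h^2\mu^2\varepsilon^2}\le2e^{h^2s\varepsilon}.$$
The blocks meeting $G$ contribute at most $|G|$ to $|\langle\sigma,\sigma'\rangle|$. Each other block contributes an independent symmetric sign with probability $\sum_{j\in\text{block}}\pi_j^2$, and zero otherwise. Since $\cosh(hs)-1\le h^2s^2$,
$$\mathbb Ee^{hs|\langle\sigma,\sigma'\rangle|}\le2e^{hs|G|+h^2s^2\kappa}.$$
Using (6), we obtain $\mathbb E_0L_G^h\le V_G^{h/2}$, where $V_G=4\exp(hs|G|+34h^2s\varepsilon)$.

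Now let $U_G=V_Gk^{2|G|/(h-1)}$. For large $k$,
$$U_G\le4e^{\omega(|G|+\varepsilon)},\qquad \mathbb E_0L_G^h/U_G^{h-1}\le k^{-2|G|}.$$
Apply Markov's inequality and the bound $fL\le fU+L^h/U^{h-1}$. On the event $B\le\eta$, the probability in question is at most
$$\sum_G\pi(G)\,\mathbb E_0[f_{\mathcal T}(G)L_G]\le4b+\sum_{j\ge1}\binom kjk^{-2j}\le4b+2/k.$$
Lemma 6 bounds the remaining probability by $1/k$. ∎

### 4.4. Step B: witnesses for a large projection

We use the following theorem of Park and Pham [19, Theorem 1.2], which was conjectured by Talagrand.

**Selector process theorem.** *There is a universal constant $K$ with the following property. Let $F(W)=\sup_\lambda\sum_{i\in W}\lambda_i$, where $\lambda$ ranges over a bounded family of nonnegative weights on a finite set. Let $W_0$ contain each element independently with probability $p_0\in(0,1)$, and suppose that $\mathbb EF(W_0)>0$. Then there is a family $\mathcal G_0$ with $\sum_{G\in\mathcal G_0}p_0^{|G|}\le1/2$ such that every $W$ with $F(W)\ge K\,\mathbb EF(W_0)$ contains a member of $\mathcal G_0$.*

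Let $j(i)$ denote the position of atom $i$. For $\tau\ge0$, define
$$F_\tau(W)=\sup_{u\in\operatorname{range}P,\ \|u\|\le1}\ \sum_{i\in W}\big(|u_{j(i)}|-\tau\big)_+,\qquad m_\tau=\min\Big\{\sqrt\kappa,\ \frac{\rho}{4\tau}\Big\},$$
with $m_0=\sqrt\kappa$.

**Lemma 9.** *For fixed $\Lambda\ge1$ and $\delta\in(0,1)$, and large $k$,*
$$\mathbb P\Big(F_\tau(S)>4K\big[\Lambda m_\tau+\sqrt{\Lambda\Pi_d}\big]+\delta\sqrt\varepsilon\Big)\le\frac4\Lambda+\frac3k.$$

**Proof.** Choose $\vartheta>0$ smaller than $1/\Lambda$ and than every positive $\pi_j$. Split each signed position into $\lceil\pi_j/\vartheta\rceil$ atoms, and take $p_0=\Lambda\vartheta$. Then
$$\pi(G)\le\big(p_0/(2\Lambda)\big)^{|G|}.$$
For each fixed transcript, Appendix C shows that
$$\mathbb EF_\tau(W_0)\le4\big[\Lambda m_\tau+\sqrt{\Lambda\Pi_d}\big].\tag{9}$$
If $F_\tau$ vanishes identically, this transcript contributes nothing. Otherwise let $\mathcal G_0$ be the family given by the selector process theorem. It can be chosen measurably, since there are finitely many possible families. Its members are nonempty.

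Let $t=\lfloor\delta^2\varepsilon\rfloor+1$. The atoms of $S$ have distinct positions, so deleting at most $t-1$ of them decreases $F_\tau(S)$ by at most $\sqrt{t-1}\le\delta\sqrt\varepsilon$. On the event in the lemma, we can therefore remove members of $\mathcal G_0$ from $S$, one after another, until at least $t$ atoms have been removed.

Thus $S$ contains a member of the family $\mathcal G$ of all disjoint unions of members of $\mathcal G_0$ that have size at least $t$. This family satisfies
$$\sum_{G\in\mathcal G}p_0^{|G|}\le\sum_{i\ge1}2^{-i}=1.$$
For $G\in\mathcal G$ we have $\varepsilon\le|G|/\delta^2$, so $e^{\omega(|G|+\varepsilon)}\le2^{|G|}$ for large $k$. Apply Lemma 8 to the indicator of $\mathcal G$, with $b=1/\Lambda$. ∎

**Proof of Theorem 4(a).** Choose $\varepsilon$ so that $\varepsilon/(\kappa+\Pi_d)\to\infty$, slowly enough that $\varepsilon=o(k)$ and (6) holds. We have $\|P\sigma\|\le F_0(S)$. Lemma 9 with $\delta=1/2$ shows that the limit superior of the probability in (8) is at most $4/\Lambda$. This holds for every fixed $\Lambda$. ∎

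### 4.5. Step C: the exact constant

We now prove Theorem 4(b). Suppose that $\mu^2k\rho\le\lambda<1$, and take $\varepsilon=sk\rho/32$. Since $\kappa\le k\rho$, condition (6) holds. Moreover,
$$\varepsilon=o(k),\qquad \Pi_d\le\rho d=o(\varepsilon),\qquad \rho\log k=o(\varepsilon).\tag{10}$$
Let $R=\min(\|P\sigma\|,\sqrt\varepsilon)$ and $M=\mathbb ER^2$. Then $\mathbb EA\le M$, and (8) follows if $M=o(\varepsilon)$.

Fix $\delta\in(0,1)$ with $(1+\delta)\lambda<1$, and put $\tau=K\rho/(\delta^2\sqrt\varepsilon)$. By Lemma 9 with $\Lambda=1/\delta$, the event
$$\mathcal H=\{F_\tau(S)\le3\delta\sqrt\varepsilon\}$$
has probability at least $1-4\delta-o(1)$.

*Quantizing the projection.* Choose a $\delta$-net of the unit sphere of $\operatorname{range}P$, of size at most $(3/\delta)^d$, as a function of $\mathcal T$. Let $u$ be a net point with $\langle u,\sigma\rangle\ge(1-\delta)\|P\sigma\|$. On $\mathcal H$, let $R'$ be $R$ rounded down to a multiple of $\delta\sqrt\varepsilon$. Off $\mathcal H$, let $R'=0$.

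Let $Y$ be the index of the pair $(u,R')$. It takes values in a set $\mathcal Y$ with $\log|\mathcal Y|=O(d)$. Conditioning on such a low-entropy statistic is a device familiar from mean-field decompositions [2].

On $\mathcal H$ we have $R'\langle u,\sigma\rangle\ge R^2-2\delta\varepsilon$. Therefore
$$\mathbb E[R'\langle u,\sigma\rangle]\ge M-6\delta\varepsilon-o(\varepsilon).\tag{11}$$
Let $\bar u$ be $u$ with its entries clipped to $[-\tau,\tau]$, and let $\bar\sigma=\mathbb E[\sigma\mid\mathcal T,Y]$. Since $\langle u-\bar u,\sigma\rangle\le F_\tau(S)$,
$$\mathbb E[R'\langle u,\sigma\rangle]\le\mathbb E[R'\langle\bar u,\bar\sigma\rangle]+3\delta\varepsilon.\tag{12}$$

*Capping the posterior.* From here on, the atoms are the signed positions, with prior probabilities $\pi(i)=\pi_{j(i)}/2$. Define
$$\nu(i)=\mathbb P(i\in S\mid\mathcal T,Y),\qquad \nu'(i)=\min\{\nu(i),(1+\delta)\pi(i)\},\qquad \Delta=\sum_i\big(\nu(i)-\nu'(i)\big).$$
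Let $\sigma'_j=\nu'(j,+)-\nu'(j,-)$. Then $\|\bar\sigma-\sigma'\|_1\le\Delta$.

For $x\ge0$ and $x'=\min(x,1+\delta)$, we have $(x'-1)^2\le2(1+\delta)(x\log x-x+1)$. Apply this with $x=\nu(i)/\pi(i)$ and sum over atoms. This gives
$$\|\sigma'\|^2\le2(1+\delta)\rho\sum_{\text{blocks}}\mathrm{KL}(\nu\,\|\,\pi).$$
The prior is a product over blocks, so the expectation of the last sum is at most $I(\sigma;\mathcal T,Y)\le I(\sigma;\mathcal T)+\log|\mathcal Y|$. Lemma 7, (6) and (10) now yield
$$\mathbb E\|\sigma'\|^2\le(1+\delta)\lambda M+o(\varepsilon).\tag{13}$$

*The mass above the cap.* For $y\in\mathcal Y$, let $\mathcal E_y$ be the set of atoms with $\nu(i)>(1+\delta)\pi(i)$ when $Y=y$. This set is determined by $\mathcal T$ and $y$. Put $v_y=\sum_{i\in\mathcal E_y}\pi(i)$. Then
$$\mathbb E\Delta=\mathbb E\big[|S\cap\mathcal E_Y|-(1+\delta)v_Y\big].$$
Let $t=\lceil C_\delta(d+\omega\varepsilon+\log k)\rceil$ and $n_y=\lceil(1+\delta)v_y\rceil+t$. Give each $t$-element subset of $\mathcal E_y$ the weight $1/\binom{n_y}t$, and let $f_{\mathcal T}(G)$ be the largest weight that $G$ receives from any $y$.

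The values $\pi(G)$ over the $t$-element subsets of $\mathcal E_y$ sum to at most $v_y^t/t!$. Also $\binom{n_y}t\ge((1+\delta)v_y)^t/t!$. Hence, for $C_\delta$ and $k$ large,
$$\sum_Gf_{\mathcal T}(G)\pi(G)e^{\omega(|G|+\varepsilon)}\le|\mathcal Y|(1+\delta)^{-t}e^{\omega(t+\varepsilon)}\le1/k.$$
If $|S\cap\mathcal E_y|\ge n_y$ for some $y$, then $\sum_{G\subseteq S}f_{\mathcal T}(G)\ge1$. By Lemma 8, this has probability at most $7/k$. Since $|S|=k$, it follows that $\mathbb E\Delta\le t+8$. Using (10),
$$\tau\sqrt\varepsilon\,\mathbb E\Delta\le K\delta^{-2}\rho\,(t+8)=o(\varepsilon).\tag{14}$$

*Conclusion.* We have $\|\bar u\|\le1$, $\|\bar u\|_\infty\le\tau$ and $R'\le R\le\sqrt\varepsilon$. By Cauchy–Schwarz, (13) and (14),
$$\mathbb E[R'\langle\bar u,\bar\sigma\rangle]\le\sqrt{M\,\mathbb E\|\sigma'\|^2}+\tau\sqrt\varepsilon\,\mathbb E\Delta\le\sqrt{(1+\delta)\lambda}\;M+o(\varepsilon).$$
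Combining this with (11) and (12) gives
$$\limsup\frac M\varepsilon\le\frac{9\delta}{1-\sqrt{(1+\delta)\lambda}}.$$
Since $M$ does not depend on $\delta$, letting $\delta\downarrow0$ completes the proof. ∎

## 5. Proofs of Theorems 1(a) and 2(a)

Let $m=\lfloor p/k\rfloor$. A uniform $z^*$ can be generated by choosing $k$ random disjoint blocks of size $m$, and then a uniform signed position in each block. We reveal the blocks to the method.

Without marginal variances, this gives a block prior with $\rho=1/m$, so that $\mu^2k\rho=(1+o(1))\beta^2n/p$. We may add rows to ensure that $n\ge k$. Theorem 4(b) then proves the first claim of Theorem 2(a).

With marginal variances, we also reveal the counts $N_b$ in (4), indexed by block. We condition on their being $(1+o(1))\beta n/(2k)$. Given all the revealed information, $\sigma$ has a block prior with
$$\pi_j=\frac{\ell_j}{\sum_{i\in\text{block}}\ell_i},\qquad \ell_j=\Big(\frac{nD_j}2\Big)^{N}\frac{\Gamma(n/2)}{\Gamma(n/2+N)},\tag{15}$$
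where $N$ is the count of the block containing $j$. Given $\sigma$, the matrix $X$ is independent of this information. Theorem 4 holds along every sequence of priors, so it suffices to verify its hypotheses w.h.p.

**Proof of Theorem 2(a), second claim.** Here $n$ is of order $p$ and $\alpha>1/2$. W.h.p. $D_j=1+O(\sqrt{\log p/n})$ for all $j$. Hence, uniformly in $j$,
$$\log\ell_j=N\log D_j-\sum_{i=0}^{N-1}\log(1+2i/n)=O\big(N\sqrt{\log p/n}+N^2/n\big)=o(1).$$
Thus $\rho=(1+o(1))/m$, and Theorem 4(b) applies again. ∎

**Proof of Theorem 1(a).** Put $r=\beta^2\theta/4$, so that $N^2/n=(r+o(1))\log p$. Let $\mathbb E_1$ and $\mathbb P_1$ refer to $\ell=\ell_j$ at a support coordinate. Taylor's theorem and the bound $(\log\Gamma)''(y)\le1/(y-1)$ give, for fixed $x>0$,
$$\mathbb E_1\ell^x=\frac{\Gamma(n/2+(1+x)N)\,\Gamma(n/2)^x}{\Gamma(n/2+N)^{1+x}}\le\exp\Big(\frac{x(1+x)N^2}{n-2}\Big)=p^{x(1+x)r+o(1)}.\tag{16}$$

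*The denominators in (15).* Since $r<1-\alpha$, applying (16) with small $x$ shows that $\mathbb P_1(\ell>mp^{-c})\to0$ for some $c>0$. In each block, the $m-1$ variables $\ell_i\mathbf 1\{\ell_i\le mp^{-c}\}$ off the support are therefore independent with mean $1-o(1)$. By the Chernoff bound, their sum is at least $m/2$, except with probability $e^{-\Omega(p^c)}$. Hence w.h.p. $\pi_j\le2\ell_j/m$ for all $j$.

We also use the identity
$$\mathbb E\sum_{j\in\text{block}}\pi_jf(\ell_j)=\mathbb E_1f(\ell),$$
which holds because $\pi$ is the posterior distribution of the position.

*The bound on $\kappa$.* For $x\in(0,1]$, w.h.p. $\kappa\le\sum_j\pi_j(2\ell_j/m)^x$. By (16), the right side has expectation at most
$$p^{\alpha-x(1-\alpha)+x(1+x)r+o(1)}.$$
Take $x=\sqrt\alpha/(1-\sqrt\alpha)$ if $\alpha\le1/4$, and $x=1$ otherwise. The exponent is increasing in $r$ and vanishes at $r=r_0(\alpha)$. It is therefore negative.

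*The bound on $\Pi_{q+1}$.* Let $\ell_*=mp^{-\gamma-c}$ with $c>0$ small. W.h.p.,
$$\Pi_{q+1}\le2(q+1)\ell_*/m+\sum_j\pi_j\mathbf 1\{\ell_j>\ell_*\}.$$
The first term is $O(p^{-c})$. By (16) with $x=\sqrt{\alpha/r}$, the second has expectation at most
$$p^{\,x[(\sqrt\alpha+\sqrt r)^2-(1-\gamma-c)]+o(1)}.$$
This exponent is negative for small $c$, because $\sqrt r<\sqrt{1-\gamma}-\sqrt\alpha$.

By Markov's inequality, w.h.p. $\kappa+\Pi_{q+1}\le p^{-c'}$ for some $c'>0$. Since $\mu^2=O(\log p)$ and $\gamma<\alpha$, Theorem 4(a) applies. ∎

## 6. Discussion

For methods based on matrix–vector products, the two sample sizes identified in [1] are separated by a sharp change in the required number of products. Below roughly $k$ products, the best procedures combine variance screening with either PCA or a search over sets of bounded size. No processing of the responses, however expensive, improves their threshold.

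Three questions remain open.

1. Our marginal variances come from an independent sample. The upper bounds are unchanged when a fixed total sample is divided, since the products may use an arbitrarily small fixed fraction of it. We have not proved the lower bound when the variances and products use the same rows. Conditioning on the column norms destroys the representation (5).
2. The boundary case $\alpha=1/2$ with marginal variances is not covered sharply. Neither is the window between $k/\log^6k$ and $k\log p$ products.
3. The full semidefinite relaxation and covariance thresholding use every entry of $\widehat\Sigma$, and lie outside our model. A lower bound for all polynomial-time methods still requires a complexity assumption.

## APPENDIX A: PROOF OF LEMMA 6

Fix $\sigma$. Let $\mathbb Q$ be the joint law of $g$ and the transcript when the means of all the $\xi_t$ are set to zero and the $\zeta_t$ are left unchanged.

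Under $\mathbb Q$, the observations before round $t$ depend on $g$ only through $y_1,\dots,y_{t-1}$. Since $w_t$ is orthogonal to the earlier left queries, the $y_t$ are i.i.d. standard Gaussian. Therefore
$$\mathbb Q(B>\eta)\le2^{d/2}e^{-\eta/4}.$$

The squared norms of the removed means sum to at most $a^2\varepsilon\|g\|^2$. By (7), $a^2\varepsilon\le1/4$ for large $k$, and so
$$\mathbb E_{\mathbb Q}\Big(\frac{d\mathbb P}{d\mathbb Q}\Big)^2\le\mathbb Ee^{a^2\varepsilon\|g\|^2}\le e^{2a^2n\varepsilon}.$$
Cauchy–Schwarz and (7) give $\mathbb P(B>\eta)\le\exp(d+a^2n\varepsilon-\eta/8)\le e^{-\eta/16}$. ∎

## APPENDIX B: PROOF OF LEMMA 7

Condition on $\sigma$. The queries, $x_t$ and $J_t$ are then functions of earlier observations, and each observation is linear in $g$ with Gaussian noise. The posterior of $g$ is therefore Gaussian. By induction, after round $t$ the component $(I-Q_t)g$ is independent of $Q_tg$ and has covariance $c_t(I-Q_t)$, where
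$$c_t=\Big(1+a^2\sum_{i\le t}J_ix_i^2\Big)^{-1}.$$

Let $H_t$ be the sum of the changes in the posterior mean caused by $\xi_1,\dots,\xi_t$. The observation $\zeta_t$ changes that mean only along $w_t$. Hence $H_t$ agrees with the posterior mean on the orthogonal complement of the left queries made so far.

The sequence $H_t$ is a martingale. The conditional second moment of its $t$th increment is at most $n(c_{t-1}-c_t)\le a^2nJ_tx_t^2$. Consequently,
$$\mathbb E\|H_d\|^2\le a^2n\,\mathbb EA.\tag{17}$$

Just before $\zeta_t$ is observed, $y_t$ has conditional law $N(\langle w_t,H_t\rangle,c_t)$. By conditional Jensen and the orthonormality of the $w_t$,
$$\mathbb EB\le d+\mathbb E\sum_t\langle w_t,H_d\rangle^2\le d+a^2n\,\mathbb EA.\tag{18}$$

Now bound $I(\sigma;\mathcal T)$ by the expected divergence from $\mathbb P_0$ of the law of $\mathcal T$ given $\sigma$, and apply the chain rule. By convexity, the observations $\zeta_t$ contribute at most $\frac12a^2k\,\mathbb EB=\frac12\beta\,\mathbb EB$.

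The conditional law of $\xi_t$ is Gaussian, with mean $aJ_tx_t(I-Q_{t-1})H_{t-1}$ and covariance $I+a^2J_tx_t^2c_{t-1}(I-Q_{t-1})$. Its divergence from the standard Gaussian is at most
$$\tfrac12a^2J_tx_t^2\|H_{t-1}\|^2+\tfrac14na^4J_tx_t^4.$$
By the submartingale property, we may replace $H_{t-1}$ by $H_d$ in expectation. Since $A\le\varepsilon$, (17) bounds the expected sum of these terms by $\frac34\mu^2\varepsilon^2$. Substituting (18) and using $\beta a^2n=\mu^2k$ proves the lemma. ∎

## APPENDIX C: PROOF OF THE BOUND (9)

Fix the transcript, and let $\psi(x)=(|x|-\tau)_+$. The expected number of atoms of $W_0$ at position $j$ is $2\lceil\pi_j/\vartheta\rceil\Lambda\vartheta\le4\Lambda\pi_j$.

For $\|u\|\le1$, Cauchy–Schwarz gives $\sum_j\pi_j\psi(u_j)\le\sqrt\kappa$. For $\tau>0$, the inequality $\psi(x)\le x^2/(4\tau)$ bounds the same sum by $\rho/(4\tau)$. The supremum of the mean of the process is thus at most $4\Lambda m_\tau$.

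The function $\psi$ is 1-Lipschitz and vanishes at zero. Let $\epsilon_i$ be independent uniform signs, and let $\mathbf e_j$ be the coordinate vectors. By symmetrization and the contraction principle [17], the expected supremum of the centered process is at most
$$2\,\mathbb E\Big\|\sum_{i\in W_0}\epsilon_iP\mathbf e_{j(i)}\Big\|\le2\Big(4\Lambda\sum_j\pi_jP_{jj}\Big)^{1/2}.$$
Finally, $0\le P_{jj}\le1$ and $\sum_jP_{jj}=d$, so $\sum_j\pi_jP_{jj}\le\Pi_d$. ∎
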